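\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\MS}{\mathbf M_{\mathrm{SSYT}}}
\newcommand{\MF}{\mathbf M_{\mathrm{Forest}}}
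\newcommand{\MD}{\mathbf M_{\mathrm{DIST}}}
\newcommand{\MU}{\mathbf M_{\mathrm{DUST}}}
\newcommand{\PU}{\mathbf P_{\mathrm{DUST}}}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\warp}{warp}
\DeclareMathOperator{\weft}{weft}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Var}{Var}

\title[All limit laws for two $q$-hook formulas]{All limit laws for the $q$-hook-content and forest $q$-hook formulas, with optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{BS}, Billey--Swanson found the limit laws for the coefficients of Stanley's $q$-hook-content formula and of the Bj\"orner--Wachs $q$-hook length formula for forests in several regimes, and asked for the full closures of the two metric spaces of distributions. We determine both closures. The limit points are the distance distributions and the normal law for semistandard tableaux, and the DUSTPAN distributions for forests. We give necessary and sufficient conditions for convergence to each of them. Moreover, a distribution with standard deviation $\sigma$ lies at distance of order exactly $1/\sigma$ from the set of limit points, uniformly over all shapes and all forests. Its distance from the normal law has the order of its standardized fourth cumulant. This last fact comes from an optimal fourth moment theorem for unimodal polynomials with all roots on the unit circle.
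\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Stanley's \textit{$q$-hook-content formula} and the type $A$ \textit{$q$-Weyl dimension formula} express one polynomial in two ways as a quotient of $q$-integers $[a]_q=1+q+\dots+q^{a-1}$. Let $\lambda=(\lambda_1\geq\dots\geq\lambda_m\geq0)$, and let the \textit{rank} of a semistandard tableau of shape $\lambda$ be the sum of its entries minus $|\lambda|$. Then \cite[\S7.21]{EC2}
\begin{equation}\label{eq:ssyt}
\sum_{T\in\SSYT_{\leq m}(\lambda)}q^{\rank(T)}
=q^{\rho(\lambda)}\prod_{u\in\lambda}\frac{[m+\ct(u)]_q}{[h_u]_q}
=q^{\rho(\lambda)}\prod_{1\leq i<j\leq m}\frac{[\lambda_i-\lambda_j+j-i]_q}{[j-i]_q},
\end{equation}
where $\ct(u)$ and $h_u$ are the content and hook length of $u$, and $\rho(\lambda)=\sum(i-1)\lambda_i$.

A similar formula holds for a \textit{forest} $P$, that is, a finite poset in which each element is covered by at most one other. With $n=|P|$ and $h_u=\#\{v:v\leq u\}$, the polynomial
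\begin{equation}\label{eq:forest}
\cL_P(q)=\frac{[n]_q!}{\prod_{u\in P}[h_u]_q}
\end{equation}
counts the linear extensions of a suitably labeled $P$ by major index or by inversions \cite{BW}.

Write $\cX_{\lambda;m}$ and $\cX_P$ for the random variables whose probability generating functions are proportional to \eqref{eq:ssyt} and \eqref{eq:forest}. We always exclude constant random variables, so $\lambda_1>\lambda_m$. If $\cX$ has mean $\mu$ and standard deviation $\sigma$, put $\cX^*=(\cX-\mu)/\sigma$. Continuing the study of standard tableaux in \cite{BKS}, Billey--Swanson \cite{BS} introduced the spaces
\[
\MS=\{\cX_{\lambda;m}^*\},\qquad \MF=\{\cX_P^*\}
\]
under the L\'evy metric.

They found the following limit laws. Regard a multiset $\bt$ of nonnegative reals as a decreasing sequence padded with zeros. If its $2$-norm $|\bt|_2$ is finite, let $\cS_\bt$ be the sum of independent uniform variables on the intervals $[-t_i/2,t_i/2]$. For $\bt\neq\mathbf 0$ let $\widehat{\bt}=\sqrt{12}\,\bt/|\bt|_2$, so that $\cS_\bt^*=\cS_{\widehat\bt}$. The space $\MU$ of standardized \textit{DUSTPAN distributions} consists of the independent sums
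\[
\Phi(\bt)=\cS_\bt+\cN\bigl(0,1-|\bt|_2^2/12\bigr),\qquad \bt\in\PU=\{\bt:|\bt|_2^2\leq12\}.
\]
The \textit{distance multiset} of a finite nonconstant real sequence $\bz$ is $\Delta\bz=\{|z_i-z_j|:i<j\}$, and $\MD=\{\cS_{\Delta\bz}^*\}$ is the space of \textit{distance distributions}. Its closure is $\overline{\MD}=\MD\sqcup\{\cN(0,1)\}$ \cite[\S3.4]{BS}.

Billey--Swanson computed the closures of certain subspaces of $\MS$ and $\MF$ cut out by growth conditions \cite[Cor.~1.9, 1.17]{BS}. They left the general case open \cite[Problem~1.10, \S1.3]{BS}. Our first theorem settles it.

\begin{Theorem}\label{thm:closure}
In the L\'evy metric,
\[
\overline{\MS}=\MS\sqcup\overline{\MD}\qquad\text{and}\qquad\overline{\MF}=\MF\sqcup\MU.
\]
Both spaces are compact. The sets of limit points of $\MS$ and $\MF$ are exactly $\overline{\MD}$ and $\MU$, respectively.
\end{Theorem}

Our second theorem gives the distance from every point of these spaces to the set of limit points, up to a constant factor.

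\begin{Theorem}\label{thm:distance}
There are absolute constants $c,C>0$ such that, for all $(\lambda,m)$ and all forests $P$,
\[
\frac c\sigma\leq d\bigl(\cX_{\lambda;m}^*,\overline{\MD}\bigr)\leq\frac C\sigma
\qquad\text{and}\qquad
\frac c\sigma\leq d\bigl(\cX_P^*,\MU\bigr)\leq\frac C\sigma.
\]
Here $\sigma$ is the standard deviation of $\cX_{\lambda;m}$ or $\cX_P$, and $d$ is either the L\'evy metric $d_L$ or the Kolmogorov metric $d_K$.
\end{Theorem}

The main observation behind Theorem~\ref{thm:closure} is that, after cancellation, every denominator in \eqref{eq:ssyt} and \eqref{eq:forest} is $O(\sigma^{2/3})$. Hence only numerators are visible at the scale $\sigma$. Theorem~\ref{thm:distance} also requires a smoothing inequality for unimodal laws, a bound on characters of $GL_m$, and a careful choice of the approximating distribution.

\subsection{Semistandard tableaux}

As in \cite{BS}, we suppress the index when discussing sequences. That paper classifies the limit laws of $\cX_{\lambda;m}^*$ when $|\lambda|/m\to0$, and when $\lambda_m=0$ and $\lambda_1/m^3\to\infty$. It also gives a sufficient condition for asymptotic normality in terms of a statistic called $\weft$. The following data control all sequences.

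\begin{Definition}
Let $\lambda_1',\lambda_2',\dots$ be the column lengths of $\lambda$. Set
\[
k=\sum_j\min\{\lambda_j',m-\lambda_j'\},\qquad \warp(\lambda;m)=\min\{m,k\},\qquad
\bd=\begin{cases}\Delta\lambda&\text{if }m\leq k,\\ (1^k)&\text{if }k<m.\end{cases}
\]
\end{Definition}

Up to zeros, $(1^k)=\Delta(1,0^k)$. So $\bd$ is always a distance multiset, and the standardized Irwin--Hall distributions $\cS_{(1^k)}^*$ belong to $\MD$.

\begin{Theorem}\label{thm:ssyt}
Consider any sequence of pairs $(\lambda,m)$.
\begin{enumerate}
\item[(i)] $\cX_{\lambda;m}^*\Rightarrow\cN(0,1)$ if and only if $\warp(\lambda;m)\to\infty$.
\item[(ii)] Suppose $\lambda_1-\lambda_m+m\to\infty$. Then $\cX_{\lambda;m}^*$ converges in distribution if and only if $\widehat\bd$ converges pointwise to some $\bt$. The limit is then $\Phi(\bt)$.
\end{enumerate}
\end{Theorem}

The hypothesis in (ii) loses nothing, since only finitely many standardized laws arise when $\lambda_1-\lambda_m+m$ is bounded. Part (i) answers \cite[Questions~4.16, 6.2]{BS} affirmatively.

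\begin{Corollary}\label{cor:weft}
The sequence $\cX_{\lambda;m}$ is asymptotically normal if and only if $\weft(\lambda)\to\infty$. This holds whenever the number of distinct parts of $\lambda$ tends to infinity.
\end{Corollary}

\subsection{Linear extensions of forests}

A tree is \textit{standardized} if its root has at least two children. Every law in $\MF$ comes from a standardized tree. Fix a longest chain $K$ in such a tree and put $r=|K|$. The \textit{elevation multiset} $\be$ consists of the numbers $e_u=\#\{y\in K:u\not\leq y\}$ for $u\notin K$.

It is shown in \cite[\S5]{BS} that $\cX_P$ is asymptotically normal when $n-r=\omega(n^{11/12})$, and that $\widehat\be$ determines the limit when $n-r=o(n^{1/2})$. The range in between is the subject of \cite[Question~6.1]{BS}. We give a criterion for all forests and find that the true threshold is $n^{2/3}$.

\begin{Theorem}\label{thm:forest}
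Consider a sequence of standardized trees $P$ with $n\to\infty$. Let $\ba$ be the set of integers in $\{1,\dots,n\}$ which are not hook lengths of $P$, and let
\[
\sigma^2=\Var\cX_P=\frac1{12}\Bigl(\sum_{i=1}^ni^2-\sum_{u\in P}h_u^2\Bigr).
\]
Then $\cX_P^*$ converges in distribution if and only if $\ba/\sigma$ converges pointwise to some $\bt$. The limit is then $\Phi(\bt)$. Furthermore:
\begin{enumerate}
\item[(i)] $\cX_P$ is asymptotically normal if and only if $\sigma/n\to\infty$.
\item[(ii)] If $n-r=\omega(n^{2/3})$, then $\cX_P$ is asymptotically normal.
\item[(iii)] If $n-r=o(n^{2/3})$, then $\ba/\sigma$ may be replaced by $\widehat\be$ in the criterion.
\end{enumerate}
Both (ii) and (iii) can fail when $n-r=\Theta(n^{2/3})$.
\end{Theorem}

\subsection{Normal approximation and plane partitions}

Let $\kappa_4^*$ be the fourth cumulant of $\cX^*$. For generating polynomials with all roots on the unit circle, Hwang--Zacharovas \cite{HZ} proved that asymptotic normality is equivalent to $\kappa_4^*\to0$. Berry--Esseen bounds were given by Michelen--Sahasrabudhe \cite{MS} and Heerten--Sambale--Th\"ale \cite{HST}. Redno\ss--Th\"ale \cite{RT} proved that $d_K(\cX^*,\cN(0,1))\leq C|\kappa_4^*|^{1/4}$. Th\"ale--Tuchel \cite{TT} obtained finer asymptotics for quotients whose numerators follow a smooth profile. Under unimodality we find the exact order.

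\begin{Theorem}\label{thm:fourth}
Suppose the generating polynomial of $\cX$ has unimodal coefficients and all of its nonzero roots lie on the unit circle. Then, with absolute implied constants,
\[
d_K\bigl(\cX^*,\cN(0,1)\bigr)=\Theta\bigl(|\kappa_4^*|+1/\sigma\bigr).
\]
For $\cX=\cX_{\lambda;m}$ and $\cX=\cX_P$, this distance is $\Theta(|\kappa_4^*|)$.
\end{Theorem}

This is a discrete counterpart of the optimal fourth moment theorem on Wiener chaos \cite{NP}. The polynomials $(1+q^N)^N$ show that unimodality cannot be dropped.

The limit laws for boxed plane partitions are known \cite{Sch,BS}. The bound of \cite{MS} gives the rate $O((ab)^{-1/2})$ in the setting below, as noted in \cite[\S1]{CGF}.

\begin{Corollary}\label{cor:pp}
Let $a\leq b\leq c$. The standardized size of a uniformly random plane partition in an $a\times b\times c$ box has Kolmogorov distance $\Theta(1/(ab))$ from $\cN(0,1)$.
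\end{Corollary}

\subsection{Paper organization}

Section~\ref{sec:background} collects the results we quote. Sections~\ref{sec:ssyt} and~\ref{sec:forest} classify the limit laws for tableaux and for forests, and prove Theorem~\ref{thm:closure}. Section~\ref{sec:normal} contains the smoothing inequality and the proof of Theorem~\ref{thm:fourth}. Theorem~\ref{thm:distance} is proved in Section~\ref{sec:distance}. Section~\ref{sec:future} poses some questions.

\section{Background}\label{sec:background}

From now on $c$ and $C$ denote positive absolute constants which may change from line to line. Implied constants are absolute unless we say otherwise.

\subsection{Quotients of $q$-integers}

Suppose the generating polynomial of $\cX$ is a monomial times $\prod_{i=1}^M[a_i]_q/[b_i]_q$. Put
\[
v_d=\sum_i(a_i^d-b_i^d),\qquad s(z)=\frac{\sin(z/2)}{z/2}.
\]
The centered characteristic function and the cumulants of $\cX$ are \cite[\S4.1]{HZ}
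\begin{equation}\label{eq:cf}
\phi(\theta)=\bE\, e^{i\theta(\cX-\mu)}=\prod_j\frac{s(a_j\theta)}{s(b_j\theta)},\qquad \kappa_d=\frac{B_d}d\,v_d\quad(d\geq2),
\end{equation}
where $B_d$ is a Bernoulli number. In particular $v_2=12\sigma^2$ and $|\kappa_4^*|=\frac65v_4/v_2^2$.

Let $\ba(\cX)$ be the multiset of numerators $a_i$ left after cancelling equal numerators and denominators. It depends only on $\cX$, because the polynomials $1-q^a$ are multiplicatively independent.

\subsection{DUSTPAN distributions}

The characteristic function of $\cS_\bt$ is $\prod_is(t_i\theta)$.

\begin{Theorem}[{\cite[Thm.~1.15, \S3]{BS}}]\label{thm:homeo}
The space $\PU$ is compact under pointwise convergence, and $\Phi\colon\PU\to\MU$ is a homeomorphism. The law $\Phi(\bt)$ is determined by its moments, and its $d$th cumulant is $\frac{B_d}d\sum_it_i^d$ for $d\geq3$. The laws $\cS_\bt^*$ with $\bt$ finite are dense in $\MU$.
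\end{Theorem}

A log-concave density with standard deviation $\sigma$ is bounded by $1/\sigma$ \cite[Lemma~5.5]{LV}. This applies to $\cS_\bt$ and $\Phi(\bt)$, since convolutions and nondegenerate weak limits preserve log-concavity. It follows that $d_L\leq d_K\leq2d_L$ whenever one of the two laws is in $\MU$.

\subsection{Unimodality and log-concavity}

The polynomial \eqref{eq:ssyt} is the specialization $s_\lambda(1,q,\dots,q^{m-1})$ of a Schur function. It is symmetric and unimodal \cite[I.8, Ex.~4]{Mac}, and so is any product of such polynomials \cite[Prop.~1]{St}. We also use the inequality
\begin{equation}\label{eq:okounkov}
s_{\lambda/(j)}(1^{m-1})^2\geq s_{\lambda/(j-1)}(1^{m-1})\,s_{\lambda/(j+1)}(1^{m-1}).
\end{equation}
It goes back to Okounkov \cite{Ok}. Lam--Postnikov--Pylyavskyy \cite[Thm.~4]{LPP} showed that the corresponding difference of symmetric functions is even Schur nonnegative.

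\subsection{Kolmogorov distance}

Consider two probability laws with the same mean and with characteristic functions $\phi$ and $\psi$. If the second has a density bounded by $\eta$, then \textit{Esseen's inequality} \cite[XVI.3]{Fe} states that for every $T>0$ their Kolmogorov distance is at most
\begin{equation}\label{eq:esseen}
\frac2\pi\int_0^T|\phi-\psi|\frac{d\theta}\theta+\frac{24\eta}{\pi T}.
\end{equation}
In the other direction, Chebyshev's inequality shows that an integer-valued $\cX$ has an atom of mass at least $\frac34(4\sigma+1)^{-1}$. Hence
\begin{equation}\label{eq:atom}
d_K(\cX^*,\cY)\geq\frac{3}{8(4\sigma+1)}\qquad\text{for every continuous }\cY.
\end{equation}

\section{Metric spaces related to semistandard tableaux}\label{sec:ssyt}

For a pair $(\lambda,m)$ we use the notation
\[
w=\warp(\lambda;m),\qquad D=\lambda_1-\lambda_m,\qquad L=D+m-1,\qquad \ell_i=\lambda_i-i.
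\]
Note that $1\leq D\leq k$ and $w\leq m\leq L$. The Weyl product in \eqref{eq:ssyt} has numerators $\ell_i-\ell_j$ and denominators $j-i<m$. Its largest numerator $L$ therefore survives cancellation, so $\max\ba(\cX_{\lambda;m})=L$.

\subsection{The variance and the denominators}

\begin{Lemma}\label{lem:var}
We have $v_2\geq\frac12(mD^2+m^2k)$ and $\frac14wL^2\leq v_2\leq2w^2L^2$. In particular,
\[
\sigma\geq\tfrac12,\qquad L\leq7\sigma,\qquad \sigma\leq wL,\qquad w\leq4\sigma^{2/3}.
\]
\end{Lemma}

\begin{proof}
The difference $\lambda_i-\lambda_j$ counts the columns whose length $p$ satisfies $i\leq p<j$. For a given $p$ there are $p(m-p)$ such pairs $(i,j)$, and $j-i$ has average $m/2$ over them. So the Weyl product gives
\begin{equation}\label{eq:var}
v_2=\sum_{i<j}(\lambda_i-\lambda_j)^2+m\sum_{i<j}(\lambda_i-\lambda_j),\qquad
\sum_{i<j}(\lambda_i-\lambda_j)=\sum_j\lambda_j'(m-\lambda_j').
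\end{equation}
The last sum lies between $mk/2$ and $mk$. The sum of squares is at least $mD^2/2$, because $(\lambda_1-\lambda_j)^2+(\lambda_j-\lambda_m)^2\geq D^2/2$ for $1<j<m$. This proves the first claim, and then $wL^2\leq2mD^2+2km^2\leq4v_2$.

For the upper bound, $v_2\leq mk(D+m)\leq2kL^2$ and also $v_2\leq\binom m2L^2$. The remaining inequalities follow from $v_2=12\sigma^2$ and $1\leq w\leq L$.
\end{proof}

Neither product in \eqref{eq:ssyt} has small denominators when $\lambda$ has a few short columns and a few nearly full ones. The remedy is to treat these two groups of columns separately, as in the El Samra--King dimension formula for mixed tensors \cite{EK}.

\begin{Lemma}\label{lem:pairs}
Up to a power of $q$, the polynomial \eqref{eq:ssyt} equals $\prod_{i=1}^M[a_i]_q/[b_i]_q$ with
\[
b_i\leq a_i\leq L,\qquad b_i\leq\min\{m,3w\},\qquad M\leq9w^2.
\]
If $3k>m$, we take the pairs $(\ell_i-\ell_j,\,j-i)$ for $i<j$. If $3k\leq m$, we may take $M=k$, with $|a_i-m|<k$, $a_i>L/2$, and $b_i\leq k$.
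\end{Lemma}

\begin{proof}
If $3k>m$, then $m\leq3w$ and the claim is clear. Suppose $3k\leq m$.

Let $W(\lambda)$ be the Weyl product, which is unchanged by adding a constant to all parts. Subtracting $\lambda_{\lfloor m/2\rfloor+1}$ turns $\lambda$ into
\[
(\alpha_1,\dots,\alpha_p,0,\dots,0,-\beta_{p'},\dots,-\beta_1)
\]
for partitions $\alpha$ and $\beta$. The columns of $\alpha$ are the columns of $\lambda$ of length at most $m/2$, and those of $\beta$ are the complements of the others. Thus $|\alpha|+|\beta|=k$. Comparing the factors for each pair of indices, and writing $n_{ij}=m+1-i-j$, we find
\[
W(\lambda)=W(\alpha)\,W(\beta)\prod_{i\leq p,\ j\leq p'}\frac{[n_{ij}+\alpha_i+\beta_j]_q\,[n_{ij}]_q}{[n_{ij}+\alpha_i]_q\,[n_{ij}+\beta_j]_q}.
\]

Expand $W(\alpha)$ and $W(\beta)$ by the hook-content formula. This gives $k$ hook lengths in the denominator, each at most $k$. Every other $q$-integer in the resulting expression has its argument in $(m-k,L]$, and $L<m+k\leq2(m-k)$.

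Suppose a denominator $b>m-k$ survived cancellation. Since $2b>L$, no remaining numerator would be a multiple of $b$, and $W(\lambda)$ would have a pole at $e^{2\pi i/b}$. So all such denominators cancel, and exactly $k$ numerators remain.
\end{proof}

\subsection{Limit laws from numerators}

\begin{Definition}
A \textit{tableau sum} is a random variable which, up to an integer shift, is a finite independent sum of variables of the form $\cX_{\lambda;m}$.
\end{Definition}

By Lemma~\ref{lem:var}, each summand of a tableau sum has variance at least $1/4$ and has $L\leq7\sigma$. Thus only finitely many standardized laws arise from tableau sums with $\sigma$ below a given bound.

\begin{Proposition}\label{prop:numerators}
Let $\cX$ be a sequence of tableau sums with $\sigma\to\infty$. Then $\cX^*$ has a convergent subsequence. It converges in distribution if and only if $\ba(\cX)/\sigma$ converges pointwise to some $\bt$. In that case $\bt\in\PU$ and the limit is $\Phi(\bt)$.
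\end{Proposition}

\begin{proof}
Collect the pairs $(a_i,b_i)$ of Lemma~\ref{lem:pairs} for all the summands. By Lemma~\ref{lem:var}, $b_i\leq a_i\leq7\sigma$ and $b_i\leq12\sigma^{2/3}$. Let $\bu$ be the multiset of the numbers $u_i=(a_i^2-b_i^2)^{1/2}$. Then $|\bu/\sigma|_2^2=12$.

We have $|u_i-a_i|\leq b_i$, and cancellation only removes numerators of size $O(\sigma^{2/3})$. Sorting does not increase distances in the supremum norm. Hence $\bu/\sigma-\ba(\cX)/\sigma\to0$ pointwise.

For each integer $p\geq2$, the binomial theorem gives
\[
0\leq a_i^{2p}-b_i^{2p}-u_i^{2p}\leq2^p\,b_i^2\,u_i^2\,a_i^{2p-4}.
\]
Summing over $i$ yields $v_{2p}/\sigma^{2p}=\sum_i(u_i/\sigma)^{2p}+O_p(\sigma^{-2/3})$.

Suppose $\bu/\sigma\to\bt$ along a subsequence. The $i$th largest entry of $\bu/\sigma$ is at most $\sqrt{12/i}$, so dominated convergence gives $v_{2p}/\sigma^{2p}\to\sum_it_i^{2p}$. The odd cumulants of $\cX^*$ vanish. By \eqref{eq:cf} and the method of moments, $\cX^*\Rightarrow\Phi(\bt)$ along this subsequence. All the claims now follow because $\PU$ is compact and $\Phi$ is injective.
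\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:ssyt}]
(i) Each of the two conditions forces $\sigma\to\infty$, by \eqref{eq:atom} and Lemma~\ref{lem:var} respectively. By Proposition~\ref{prop:numerators}, asymptotic normality is then equivalent to $L/\sigma\to0$. By Lemma~\ref{lem:var}, this is equivalent to $w\to\infty$.

(ii) Here $\sigma\geq L/7\to\infty$, so it suffices to show that $\ba(\cX_{\lambda;m})/\sigma-\widehat\bd\to0$ pointwise. Every subsequence has a further subsequence of one of three kinds.

If $w\to\infty$, both terms tend to $\mathbf 0$, since $L/\sigma\to0$ and $|\Delta\lambda|_2^2\geq mD^2/2$.

If $m$ is constant and $D\to\infty$, then eventually $\bd=\Delta\lambda$. The Weyl numerators differ from $\Delta\lambda$ by bounded amounts, the denominators are bounded, and $v_2\sim|\Delta\lambda|_2^2$.

If $k$ is constant and $m\to\infty$, then eventually $\bd=(1^k)$. Lemma~\ref{lem:pairs} gives $k$ numerators asymptotic to $m$ and $k$ bounded denominators, so $v_2\sim km^2$.

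The claim follows in each case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weft}]
The case $d=2$ of \cite[Thm.~4.10]{BS} states that $\weft(\lambda)=\Theta(\sigma^2/L^2)$. By Lemma~\ref{lem:var}, this tends to infinity exactly when $w$ does. The number of distinct values among $\lambda_1,\dots,\lambda_m$ is at most $\min\{m,D+1\}\leq w+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure} for tableaux]
Any sequence of distinct points of $\MS$ has $L\to\infty$. Pass to a subsequence along which $\widehat\bd$ converges. By Theorem~\ref{thm:ssyt}, this subsequence converges to $\lim\Phi(\widehat\bd)\in\overline{\MD}$. So the closure is compact and all limit points lie in $\overline{\MD}$.

Conversely, let $\bz=(z_1\geq\dots\geq z_m=0)$ be nonconstant and take $\lambda_i=\lfloor Nz_i\rfloor$ with $N\to\infty$. Then $\cX_{\lambda;m}^*\Rightarrow\cS_{\Delta\bz}^*$. This law is continuous, so it is a limit point. The set of limit points is closed and hence contains $\overline{\MD}$. The union in the theorem is disjoint because the laws in $\MS$ are discrete.
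\end{proof}

\section{Metric spaces related to forests}\label{sec:forest}

\subsection{Forest distributions as tableau sums}

Adding a new root above a forest does not change \eqref{eq:forest}. Also
\[
\cL_{P_1\sqcup P_2}=\binom{|P_1|+|P_2|}{|P_1|}_q\cL_{P_1}\cL_{P_2}.
\]
By induction $\cL_P$ is a product of Gaussian binomials. Since $\binom nj_q=s_{(j)}(1,q,\dots,q^{n-j})$, the variable $\cX_P$ is a tableau sum. By \eqref{eq:forest}, $\ba(\cX_P)$ is the set $\ba$ of Theorem~\ref{thm:forest}.

\begin{Example}\label{ex:products}
Build a forest one vertex at a time. At step $i$, add either an isolated vertex or a new root above all existing vertices. The first move multiplies $\cL_P$ by $[i]_q$, and the second does not change it. Hence every product of distinct $q$-integers is of the form $\cL_P$.
\end{Example}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
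In a standardized tree $n$ is a hook length and $n-1$ is not. Thus $n-1=\max\ba\leq7\sigma$, and $\sigma\to\infty$. The criterion and (i) follow from Proposition~\ref{prop:numerators}.

(ii) Number the vertices along a linear extension, so that $1\leq h_i\leq i$. The sum of the hook lengths equals $\sum_u\#\{y:y\geq u\}$, which is at most $\binom{r+1}2+(n-r)r$. This recovers the bound
\[
G:=\sum_i(i-h_i)\geq\binom{n-r+1}2
\]
from \cite[\S5.1]{BS}. The indices $i\leq\sqrt G$ contribute at most $G/2$ to $G$. Hence
\[
v_2\geq\sum_ii\,(i-h_i)\geq\tfrac12G^{3/2}\geq c(n-r)^3,
\]
and (i) applies.

(iii) Put $g=n-r$ and list the elevations as $e_1\leq\dots\leq e_g$. The $i$th lowest element of $K$ has hook length $i+\#\{j:e_j<i\}$. The integers in $\{1,\dots,n\}$ missed by these hook lengths are the numbers $e_j+j$. Therefore
\[
\cL_P(q)=\prod_{j=1}^g[e_j+j]_q\Big/\prod_{u\notin K}[h_u]_q,
\]
where every $h_u$ in the denominator is at most $g$. So the sorted sequences $\ba$ and $\be$ differ by at most $2g$ in each entry, and $\bigl|\sqrt{v_2}-|\be|_2\bigr|\leq2g^{3/2}$. Both errors are $o(n)$, hence $o(\sigma)$. Thus $\ba/\sigma-\widehat\be\to0$ pointwise.

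For sharpness, use Example~\ref{ex:products} with $n$ steps, adding isolated vertices at steps $1,\dots,g$ and $n-1$. This gives a standardized tree with $n-r=g$ and $\cL_P=[g]_q!\,[n-1]_q$. If $g\sim yn^{2/3}$ with $y>0$, then $v_2\sim(1+y^3/3)n^2$ and
\[
\ba/\sigma\to\Bigl(\sqrt{12/(1+y^3/3)},0,0,\dots\Bigr),\qquad\widehat\be\to(\sqrt{12},0,0,\dots).
\]
The limit law is neither normal nor the uniform law predicted by $\widehat\be$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure} for forests]
A sequence of distinct points of $\MF$ has $\sigma\to\infty$. By Proposition~\ref{prop:numerators}, it has a subsequence converging to a point of $\MU$.

The converse was observed in \cite[\S5.2]{BS}. Given $0<t_1\leq\dots\leq t_p$, Example~\ref{ex:products} provides forests with $\cL_P=\prod_j[\lfloor Nt_j\rfloor+j]_q$. Their standardized laws tend to $\cS_\bt^*$ as $N\to\infty$, and such laws are dense in $\MU$. Disjointness again holds because DUSTPAN distributions are continuous.
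\end{proof}

\section{Distance to the normal distribution}\label{sec:normal}

\subsection{A smoothing inequality for unimodal laws}

Unimodality improves the error term in \eqref{eq:esseen} from order $T^{-1}$ to order $T^{-2}$. Klartag \cite{Kl} obtained a gain of this kind for even log-concave densities compared with the normal law.

\begin{Lemma}\label{lem:smooth}
Let $\cX$ be integer-valued with mean $\mu$ and a unimodal mass function. Let $\cY$ have mean $0$ and a density bounded by $A$. Let $\cU$ be uniform on $[-\frac12,\frac12]$ and independent of both. Suppose the density $g$ of $\cY+\cU$ is $\Lambda$-Lipschitz. If $\phi$ and $\psi$ are the characteristic functions of $\cX-\mu$ and $\cY$, then for all $T>0$,
\[
d_K(\cX-\mu,\cY)\leq C\Bigl(\int_0^T|\phi-\psi|\frac{d\theta}\theta+\frac\Lambda{T^2}+A\Bigr).
\]
\end{Lemma}

\begin{proof}
The density $p$ of $\cX-\mu+\cU$ is a unimodal step function. Put $\delta=d_K(\cX-\mu+\cU,\cY+\cU)$. Since $|\cU|\leq\frac12$, we have $d_K(\cX-\mu,\cY)\leq\delta+A$.

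Suppose $g-p=\eta>0$ at some point. Move from this point a distance $y$ in a direction in which $p$ is nonincreasing. There $g-p\geq\eta-\Lambda y$. Integrating over $0\leq y\leq\eta/\Lambda$ gives $\eta^2/(2\Lambda)\leq2\delta$. Hence $(g-p)_+\leq2\sqrt{\delta\Lambda}$ everywhere.

The functions $(p-g)_+$ and $(g-p)_+$ have the same mass and the same first moment, and their difference is $p-g$. Divide them by their mass, apply \eqref{eq:esseen}, and multiply back. The Fourier transform of $p-g$ is $s\cdot(\phi-\psi)$ and $|s|\leq1$, so
\[
\delta\leq\frac2\pi\int_0^T|\phi-\psi|\frac{d\theta}\theta+\frac{48\sqrt{\delta\Lambda}}{\pi T}.
\]
The last term is at most $\delta/2+C\Lambda/T^2$.
\end{proof}

\subsection{The fourth moment theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fourth}]
The characteristic function $\phi^*$ of $\cX^*$ is even, entire of exponential type, and has only real zeros. As in \cite{Ne,HZ}, Hadamard's theorem gives $\phi^*(t)=\prod_j(1-t^2/\zeta_j^2)$, where the $\zeta_j$ are its positive zeros. Comparing cumulants gives
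\[
\sum_j\zeta_j^{-2}=\frac12,\qquad \epsilon:=\sum_j\zeta_j^{-4}=\frac{|\kappa_4^*|}{12}\leq\frac14.
\]
The smallest zero lies in $[\sqrt2,\pi\sigma]$, so $\sigma\geq\sqrt2/\pi$.

For $y\geq0$ we have $|1-y|\leq e^{-y+y^2}$, $|1-y-e^{-y}|\leq y^2/2$, and $e^{y-y^2}\leq2$. Replacing the factors $1-t^2/\zeta_j^2$ by exponentials one at a time therefore gives
\[
|\phi^*(t)-e^{-t^2/2}|\leq\epsilon t^4e^{-t^2/2+\epsilon t^4}\leq\epsilon t^4e^{-t^2/4}\qquad\text{for }t^2\leq1/(4\epsilon).
\]
Apply Lemma~\ref{lem:smooth} with $\cY=\cN(0,\sigma^2)$, $T=1/(2\sigma\sqrt\epsilon)$, $\Lambda=\sigma^{-2}$, and $A=\sigma^{-1}$. We get the upper bound $C(\epsilon+1/\sigma)$.

For $|t|\leq1$ we have $0<\phi^*(t)\leq\exp(-t^2/2-\epsilon t^4/2)$, so $e^{-t^2/2}-\phi^*(t)\geq c\epsilon t^4$. The function $s(y)^2=\int_{-1}^1(1-|t|)e^{ity}\,dt$ has finite total variation. Integration by parts gives
\[
c\epsilon\leq\bE\,s(\cN(0,1))^2-\bE\,s(\cX^*)^2\leq C\,d_K(\cX^*,\cN(0,1)).
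\]
Together with \eqref{eq:atom}, this is the lower bound.

It remains to show that $1/\sigma\leq C|\kappa_4^*|$ for tableaux and forests. Equivalently, we need $v_4\geq cv_2^{3/2}$.

For tableaux, write $y=\lambda_i-\lambda_j$ and $z=j-i$. Summing over $i<j$, we have $v_2=\sum(y^2+2yz)$ and $v_4\geq\sum(6y^2z^2+4yz^3)$. As functions of $(i,j)$, both $y$ and $y^2$ are sums of indicators of rectangles $\{i\leq p,\ j>p'\}$ with $p\leq p'$. The average of $z$ over such a rectangle is $(m+p'-p)/2\geq m/2$. Jensen's inequality now gives
\begin{equation}\label{eq:v4}
v_4\geq m^2v_2/2.
\end{equation}
On the other hand $a^4-b^4\geq(a^2-b^2)^2$ for $a\geq b\geq0$. So Cauchy--Schwarz over the $\binom m2$ Weyl pairs gives $v_4\geq2v_2^2/m^2$. Multiplying the two bounds yields $v_4^2\geq v_2^3$.

For forests, number the vertices so that $h_i\leq i$. The indices $i\leq(v_2/2)^{1/3}$ contribute at most half of $v_2=\sum(i^2-h_i^2)$. Hence $v_4\geq\sum i^2(i^2-h_i^2)\geq(v_2/2)^{5/3}$, which suffices because $v_2\geq3$.
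\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pp}]
The standardized size has the law of $\cX_{\lambda;m}^*$ with $\lambda=(b^a)$ and $m=a+c$ \cite[\S7.21]{EC2}. By \eqref{eq:var}, $v_2=abc(a+b+c)$. Since $m^2v_2/2\leq v_4\leq2L^2v_2$ by \eqref{eq:v4}, we get $v_4=\Theta(c^2v_2)$. Thus $|\kappa_4^*|=\Theta(c^2/v_2)=\Theta(1/(ab))$.
\end{proof}

\section{Distance to the limit laws}\label{sec:distance}

To reach an error of order $1/\sigma$ with Lemma~\ref{lem:smooth}, we must control the characteristic function for $\theta$ up to about $\sigma^{-1/2}$. In the first two subsections $\phi$ is the centered characteristic function of a single $\cX_{\lambda;m}$, and $(a_i,b_i)$ are the pairs of Lemma~\ref{lem:pairs}. Throughout, $\theta\geq0$ and
\[
x=\sigma^2\theta^2.
\]

\subsection{Decay of the characteristic function}

\begin{Lemma}\label{lem:sinc}
If $0\leq y\leq z$ and $y\leq1$, then $|s(z)|/s(y)\leq\bigl(1+(z^2-y^2)/14\bigr)^{-1/2}$.
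\end{Lemma}

\begin{proof}
We claim $s(z)^{-2}-s(y)^{-2}\geq(z^2-y^2)/12$. For $z<2\pi$ this holds because the series $s(z)^{-2}=1+z^2/12+\cdots$ has nonnegative coefficients. For $z\geq2\pi$ it follows from $s(z)^{-2}\geq z^2/4$ and $s(y)^{-2}\leq2$. Now multiply by $s(y)^2\geq6/7$.
\end{proof}

Apply the lemma to each factor in \eqref{eq:cf}. The numbers $a_i^2-b_i^2$ are at most $L^2$ and sum to $12\sigma^2$, so
\begin{equation}\label{eq:env}
|\phi(\theta)|\leq\min\Bigl\{(1+x/2)^{-1/2},\ \exp\bigl(-c\sigma^2\min\{\theta,1/L\}^2\bigr)\Bigr\}
\quad\text{if }\theta\leq\frac1{\min\{m,3w\}}.
\end{equation}
The same bound holds for all $\theta$ for the characteristic function of $\cS_\bt$, provided $|\bt|_2^2=12\sigma^2$ and $t_1\leq2L$.

For larger $\theta$ the denominators in \eqref{eq:cf} can vanish, and we use representation theory instead.

\begin{Lemma}\label{lem:minor}
For $1/L\leq\theta\leq1$ we have $|\phi(\theta)|\leq Cm\exp(-cw^{1/3})$.
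\end{Lemma}

\begin{proof}
For $\theta\leq1/m$ this follows from \eqref{eq:env} and $\sigma^2/L^2\geq w/48$. So let $1/m\leq\theta\leq1$. We may assume that $w$, and hence $m$, is large.

\textit{Step 1: a mixture formula.} Put $p=\lfloor m/2\rfloor$ and $n_i=m+1-2i$. Restrict the irreducible $GL_m$-module of highest weight $\lambda$ to $GL_2^p\times GL_1^{m-2p}$, where the $i$th copy of $GL_2$ acts on coordinates $i$ and $m+1-i$. Choose a weight basis adapted to a decomposition into irreducibles, and pick a basis vector uniformly at random. Let $\alpha=(\alpha_1,\dots,\alpha_m)$ be its weight. Let $d_1,\dots,d_p$ be the dimensions of the $GL_2$ tensor factors of the irreducible containing it.

The vector $\alpha$ is distributed as the type of a uniformly random tableau, so
\[
\cX_{\lambda;m}-\mu=\sum_{j=1}^m\Bigl(j-\frac{m+1}2\Bigr)\alpha_j=\sum_{i=1}^p\frac{n_i}2(\alpha_{m+1-i}-\alpha_i)
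\]
in law. Conjugation by permutation matrices shows that each of the vectors $\alpha$ and $(d_i)$ is exchangeable. Given $(d_i)$, the differences $\alpha_{m+1-i}-\alpha_i$ are independent and uniform on $\{1-d_i,3-d_i,\dots,d_i-1\}$. Hence
\begin{equation}\label{eq:mixture}
\phi(\theta)=\bE\prod_{i=1}^p\chi_{d_i}(n_i\theta),\qquad\chi_d(z)=\frac{\sin(dz/2)}{d\sin(z/2)}.
\end{equation}
Note that $\chi_1=1$. Let $J=\#\{i:d_i>1\}$.

\textit{Step 2: the $d_i$ are rarely large.} Since $\alpha$ is exchangeable with constant sum, $\sigma^2=\frac1{12}m^2(m+1)\Var\alpha_1$. The probability $\bP(\alpha_1=j)$ is proportional to $s_{\lambda/(j)}(1^{m-1})$. It is positive exactly for $\lambda_m\leq j\leq\lambda_1$, and it is log-concave in $j$ by \eqref{eq:okounkov}. The tail sums of a log-concave sequence are again log-concave, so Chebyshev's inequality improves to
\[
\bP(|\alpha_1-\bE\alpha_1|\geq yu)\leq Ce^{-cy}\quad\text{for all }y\geq0,\qquad\text{where }u=1+\sigma m^{-3/2}.
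\]
Given $d_i$, we have $|\alpha_{m+1-i}-\alpha_i|\geq(d_i-1)/2$ with probability at least $1/2$. Take $y=w^{1/3}$. It follows that the event $B=\{\max_id_i>yu\}$ has probability at most $Cme^{-cy}$.

\textit{Step 3: $J$ is rarely small.} Let $\theta_0=1/(myu)$. Outside $B$ we have $d_in_i\theta_0\leq1$, so $\chi_{d_i}(n_i\theta_0)\geq s(1)\geq1/2$. By \eqref{eq:mixture},
\[
\bE\,2^{-J}\leq\phi(\theta_0)+2\bP(B).
\]
Lemma~\ref{lem:var} gives $\sigma^2\theta_0^2\geq\min\{\sigma^2/m^2,m\}/(4y^2)\geq cy$ and $\sigma^2/L^2\geq cy$. As $\theta_0\leq1/m$, \eqref{eq:env} yields $\phi(\theta_0)\leq e^{-cy}$. Thus $\bE\,2^{-J}\leq Cme^{-cy}$.

\textit{Step 4: return to $\theta$.} The numbers $n_i\theta$ lie in $(0,m\theta)$ and are spaced $2\theta$ apart. With $\eta=1/100$, the number of them within $\eta$ of $2\pi\mathbb Z$ is at most
\[
\Bigl(\frac{m\theta}{2\pi}+2\Bigr)\Bigl(\frac\eta\theta+1\Bigr)\leq\Bigl(\frac1{2\pi}+3\eta\Bigr)m+2\leq\frac p2.
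\]
Now $\chi_d(z)$ is the average of $d$ unit complex numbers with consecutive ratio $e^{iz}$. Pairing consecutive terms shows that for all other indices $i$ and all $d\geq2$, we have $|\chi_d(n_i\theta)|\leq1-c_1$ with an absolute $c_1\in(0,1)$.

Given $J$, the set $\{i:d_i>1\}$ is a uniformly random $J$-subset of $\{1,\dots,p\}$. So \eqref{eq:mixture} and Maclaurin's inequality give $|\phi(\theta)|\leq\bE(1-c_1/2)^J$. Write $1-c_1/2=2^{-c_2}$, where $0<c_2<1$. By Jensen's inequality $|\phi(\theta)|\leq(\bE\,2^{-J})^{c_2}$, and Step 3 finishes the proof.
\end{proof}

\subsection{Choosing a distance distribution}

If $m=2$ or $k=1$, then $\cX_{\lambda;m}$ is uniform on $L$ consecutive integers. We call this the \textit{uniform case}.

\begin{Proposition}\label{prop:block}
There is an absolute $c_0\in(0,\frac12]$ with the following property. For each $(\lambda,m)$ there is a distance multiset $\bt$ with $|\bt|_2^2=12\sigma^2$ for which the characteristic function $\psi$ of $\cS_\bt$ satisfies these bounds.
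\begin{enumerate}
\item[(i)] In the uniform case, for $\theta\leq1$,
\[
|\phi|,|\psi|\leq(1+x/2)^{-1/2},\qquad|\phi-\psi|\leq C\theta^2x(1+x)^{-3/2}.
\]
\item[(ii)] Otherwise $t_1^2\leq\frac23|\bt|_2^2$, and for $\theta\leq c_0\sigma^{-1/2}$,
\[
|\phi|,|\psi|\leq(1+x/2)^{-1/2},\qquad|\phi-\psi|\leq C\theta x(1+x)^{-2}.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Let $\bt$ have the single entry $t=\sqrt{L^2-1}$. The first bound follows from Lemma~\ref{lem:sinc}. We have $\phi-\psi=H(\theta^2,t^2\theta^2)/s(\theta)$, where
\[
H(y,z)=s(\sqrt{y+z})-s(\sqrt y)\,s(\sqrt z).
\]
This function is entire and vanishes on both axes, so $|\phi-\psi|\leq C\theta^2x$ for $x\leq1$. For $x\geq1$, use $L-t\leq1/t$ and
\begin{equation}\label{eq:sdecay}
|s(z)|+|s'(z)|\leq C/(1+|z|),\qquad|1-s(z)|\leq z^2.
\end{equation}
These give $|\phi-\psi|\leq C\theta^2x^{-1/2}$.

(ii) Now $m\geq3$ and $k\geq2$. We will take $\bt$ to be the distance multiset of at least three points. Then two other entries of $\bt$ sum to $t_1$, which gives $t_1^2\leq\frac23|\bt|_2^2$.

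\textit{Step 1: the choice of $\bt$.} We construct $\bt$ with $|\bt|_2^2=v_2$ and $t_1\leq2L$ such that
\begin{equation}\label{eq:logs}
|\log\phi-\log\psi|\leq C\sigma^3\theta^4(1+x)\qquad\text{for }\theta\leq1/L.
\end{equation}
The function $R(z)=\log s(z)+z^2/24=-z^4/2880+\cdots$ is even and analytic for $|z|<2\pi$. Since the variances agree,
\begin{equation}\label{eq:R}
\log\phi-\log\psi=\sum R(a_i\theta)-\sum R(b_i\theta)-\sum R(t_i\theta).
\end{equation}

\textit{Case A: $w>\sigma^{1/2}$.} Here $L^4\leq C\sigma^3$ by Lemma~\ref{lem:var}. Let $N=\lfloor v_2^2/v_4\rfloor+2$, and let $\bt$ consist of $N$ copies of $\tau=(v_2/N)^{1/2}$. Since $v_4\leq2L^2v_2$, we have $\tau^2\leq2L^2$ and
\[
0\leq v_4-N\tau^4\leq2v_4^2/v_2^2\leq8L^4.
\]
So the quartic terms in \eqref{eq:R} contribute $O(L^4\theta^4)$. The remainder $\widetilde R(z)=R(z)+z^4/2880$ satisfies $|\widetilde R(z)-\widetilde R(y)|\leq Cz^4(z^2-y^2)$ for $0\leq y\leq z\leq2$. It therefore contributes $O(L^4v_2\theta^6)$. This proves \eqref{eq:logs}.

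\textit{Case B: $w\leq\sigma^{1/2}$ and $3k\leq m$.} Here $w=k$. Let $\bt$ consist of $k$ copies of $\tau=(v_2/k)^{1/2}\leq L$, and put $\epsilon_i=a_i^2-\tau^2$. By Lemma~\ref{lem:pairs},
\[
|\epsilon_i|\leq5mk,\qquad|a_i-\tau|\leq Ck,\qquad\sum\epsilon_i=\sum b_i^2\leq k^3.
\]
Expand $R$ as a function of $z^2$ about $\tau^2\theta^2$. This bounds \eqref{eq:R} by
\[
C\theta^4\Bigl(\tau^2\sum\epsilon_i+\sum\epsilon_i^2+\sum b_i^4\Bigr)\leq Cm^2k^3\theta^4.
\]
Since $m^2k\leq24\sigma^2$ and $k^2\leq\sigma$, we obtain \eqref{eq:logs}.

\textit{Case C: $w\leq\sigma^{1/2}$ and $3k>m$.} Here $m\leq3w\leq3\sigma^{1/2}$. The multiset $\Delta\ell$ has squared norm $v_2+V$, where $V=\sum_{i<j}(j-i)^2\leq C\sigma^2$. We move the points $\ell_i$ so as to remove the excess $V$. Define
\[
y_{ij}=\frac{(i-j)^2}{\ell_i-\ell_j}\quad(i\neq j),\qquad\delta_i=\frac1m\sum_{j\neq i}y_{ij}.
\]
Then $y_{ji}=-y_{ij}$ and $|y_{ij}|\leq|i-j|$. So $\sum\delta_i=0$ and $|\delta_i|\leq m/2$. For every real vector $(g_i)$,
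\begin{equation}\label{eq:byparts}
\sum_{i<j}(g_i-g_j)(\delta_i-\delta_j)=m\sum_ig_i\delta_i=\sum_{i<j}(g_i-g_j)\,y_{ij}.
\end{equation}
For $g=\ell$ this equals $V$. For $g=\delta$, Cauchy--Schwarz gives $\sum_{i<j}(\delta_i-\delta_j)^2\leq V$. Hence $|\Delta(\ell-\gamma\delta)|_2^2$ exceeds $v_2$ at $\gamma=0$ and is at most $v_2$ at $\gamma=1$. Choose $\gamma\in[0,1]$ where it equals $v_2$, and put $\bt=\Delta(\ell-\gamma\delta)$. Each entry of $\bt$ is within $m$ of the corresponding numerator, so $t_1\leq2L$.

The denominators contribute $O(m^6\theta^4)$ to \eqref{eq:R}. Since $R'$ is odd and $R''(z)=O(z^2)$ for $|z|\leq2$, Taylor's theorem shows that the other terms sum to
\[
\gamma\theta\sum_i\delta_iG(\ell_i)+O\Bigl(m^2\theta^4\sum_{i<j}(\ell_i-\ell_j+m)^2\Bigr),\qquad
G(z)=\sum_{l=1}^mR'\bigl((z-\ell_l)\theta\bigr).
\]
The error term is $O(m^2\sigma^2\theta^4)$. Put $Q_i=\sum_l(\ell_i-\ell_l)^2$, so that $\sum_iQ_i\leq C\sigma^2$. By convexity of $z\mapsto\sum_l(z-\ell_l)^2$, we have $|G'|\leq C\theta^3(Q_i+Q_j)$ between $\ell_j$ and $\ell_i$. Now \eqref{eq:byparts} and the mean value theorem give
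\[
\Bigl|\sum_i\delta_iG(\ell_i)\Bigr|\leq\frac{C\theta^3}m\sum_{i<j}(j-i)^2(Q_i+Q_j)\leq Cm^2\sigma^2\theta^3.
\]
As $m^2\leq9\sigma$, all contributions to \eqref{eq:R} are $O(\sigma^3\theta^4)$. This proves \eqref{eq:logs}.

\textit{Step 2: the range $\theta\leq1/L$.} Here \eqref{eq:env} applies to both $\phi$ and $\psi$. It gives the first bound in (ii), and also $0<\phi,\psi\leq e^{-cx}$. Since $\sigma^3\theta^4=\theta x^{3/2}$, \eqref{eq:logs} yields
\[
|\phi-\psi|\leq C\theta x^{3/2}(1+x)e^{-cx}\leq C\theta x(1+x)^{-2}.
\]

\textit{Step 3: the range $1/L\leq\theta\leq c_0\sigma^{-1/2}$.} This range is empty unless $\sigma\geq(7c_0)^{-2}$. By taking $c_0$ small, we may assume $\sigma$ is large. Since $x\geq1/49$ here, the second bound in (ii) amounts to $|\phi-\psi|\leq C\theta/x$.

If $w>\sigma^{1/4}$, then Lemma~\ref{lem:minor} and the version of \eqref{eq:env} for $\cS_\bt$ give $|\phi|,|\psi|\leq\sigma^{-2}$. This is at most both $\theta/x$ and $(1+x/2)^{-1/2}$, so we are done.

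Suppose $w\leq\sigma^{1/4}$. Then $3w\theta\leq1$, so \eqref{eq:env} gives the first bound. We are in Case B or C, so the entries of $\bt$ can be matched with the numerators. Write $t_{(i)}$ for the entry matched with $a_i$; then $|t_{(i)}-a_i|\leq Cw$. By \eqref{eq:sdecay},
\[
\Bigl|\frac{s(a_i\theta)}{s(b_i\theta)}-s(t_{(i)}\theta)\Bigr|\leq\frac{Cw\theta}{1+a_i\theta}.
\]
By Lemma~\ref{lem:sinc}, both terms on the left have absolute value at most $1$. If $a_i\geq L/2$, both are at most $(1+cL^2\theta^2)^{-1/2}$ in absolute value, because $w/L\leq w^2/\sigma\leq\sigma^{-1/2}$ is small.

At least $\nu=\max\{2,w-1\}$ indices have $a_i\geq L/2$. In Case B all $k$ indices do. In Case C, take $L$ itself and, for each $1<j<m$, the larger of $\ell_1-\ell_j$ and $\ell_j-\ell_m$.

Exchanging the at most $9w^2$ factors one at a time, and using $L\theta\geq1$ and $\sigma\leq wL$, we conclude that
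\[
|\phi-\psi|\leq Cw^3\theta\,(1+cL^2\theta^2)^{-\nu/2}\leq Cw^3e^{-cw}\frac\theta{(L\theta)^2}\leq\frac{C\theta}x.\qedhere
\]
\end{proof}

\subsection{Approximating tableau sums}

\begin{Theorem}\label{thm:sums}
Let $\cX$ be a tableau sum, and let $\bt$ be the union of the multisets which Proposition~\ref{prop:block} assigns to its summands. Then $d_K(\cX^*,\cS_\bt^*)\leq C/\sigma$.
\end{Theorem}

\begin{proof}
We apply Lemma~\ref{lem:smooth} with $\cY=\cS_\bt$. It has variance $\sigma^2$, so we may take $A=1/\sigma$. Define $\sigma_*$ by
\[
12\sigma_*^2=1+|\bt|_2^2-t_1^2.
\]
Split $\cY+\cU$ into the independent parts $\cS_{(t_1,t_3,\dots)}$ and $\cS_{(t_2,t_4,\dots)}+\cU$. Their variances are at least $\sigma^2/2$ and $\sigma_*^2/2$, and their densities $g_1,g_2$ are log-concave. The total variation of $g_2$ is $2\|g_2\|_\infty$, so we may take
\[
\Lambda=2\|g_1\|_\infty\|g_2\|_\infty\leq\frac4{\sigma\sigma_*}.
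\]
Choose $T=\frac12c_0\sigma_*^{-1/2}$. Then $\Lambda/T^2\leq C/\sigma$, and it remains to bound the integral in Lemma~\ref{lem:smooth}.

Let $\sigma_1\geq\sigma_2\geq\cdots$ be the standard deviations of the summands, and let $\phi_j,\psi_j$ be the corresponding functions from Proposition~\ref{prop:block}. Put $x_j=\sigma_j^2\theta^2$ and $F_j=(1+x_j/2)^{-1/2}$. We have $T\leq1$ since $\sigma_*^2\geq1/12$. Each summand outside the uniform case has $\sigma_j^2\leq3\sigma_*^2$, and hence $T\leq c_0\sigma_j^{-1/2}$. So for every $j$, Proposition~\ref{prop:block} gives on $[0,T]$
\begin{equation}\label{eq:three}
|\phi_j|,|\psi_j|\leq F_j,\qquad|\phi_j-\psi_j|\leq C\theta x_jF_j^3,\qquad
\int_0^T|\phi_j-\psi_j|\frac{d\theta}\theta\leq\frac C{\sigma_j}.
\end{equation}
The characteristic functions $\phi=\prod\phi_j$ and $\psi=\prod\psi_j$ therefore satisfy
\begin{equation}\label{eq:telescope}
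|\phi-\psi|\leq\sum_j|\phi_j-\psi_j|\prod_{i\neq j}F_i.
\end{equation}

Suppose $\sigma_1\leq\sigma/2$. Then every $x_j\leq x/4$, and concavity of the logarithm gives $\prod_iF_i\leq(1+x/8)^{-2}$. Hence $|\phi-\psi|\leq C\theta x(1+x/8)^{-2}$, whose integral against $d\theta/\theta$ is at most $C/\sigma$.

Suppose instead $\sigma_1>\sigma/2$. The term $j=1$ of \eqref{eq:telescope} contributes at most $C/\sigma$ by \eqref{eq:three}. For the other terms use $F_1\leq C/(\sigma\theta)$ and $x_jF_j^3=-2\theta F_j'(\theta)$. Together they contribute at most
\[
\frac C\sigma\int_0^T-\frac d{d\theta}\Bigl(\prod_{j\geq2}F_j\Bigr)\,d\theta\leq\frac C\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Both $\cX_{\lambda;m}$ and $\cX_P$ are tableau sums. The law $\cS_\bt^*$ in Theorem~\ref{thm:sums} always lies in $\MU$, and it lies in $\MD$ when there is one summand. This gives the upper bounds for $d_K$. The lower bounds follow from \eqref{eq:atom} and $\sigma\geq1/2$. The bounds for $d_L$ follow from $d_L\leq d_K\leq2d_L$.
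\end{proof}

\section{Future work}\label{sec:future}

The $q$-Weyl dimension formula makes sense for every simple Lie algebra, but Lemmas~\ref{lem:pairs} and~\ref{lem:minor} use type $A$.

\begin{Question}
Does Theorem~\ref{thm:distance} hold in the other Lie types, with distance multisets replaced by the multisets $\{|\langle\bz,\alpha^\vee\rangle|:\alpha>0\}$?
\end{Question}

Lemma~\ref{lem:smooth} does not give asymptotics for the largest coefficient of a unimodal polynomial.

\begin{Question}
Let $\cX$ be a sequence of tableau sums with $\cX^*\Rightarrow\Phi(\bt)$. Does $\sigma\max_j\bP(\cX=j)$ always converge to the density of $\Phi(\bt)$ at $0$?
\end{Question}

\end{document}
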